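\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\conn}{\longrightarrow}

\title{A short proof of the Alexander--Orbach conjecture\\
for oriented percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barlow, J\'arai, Kumagai and Slade
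on random walk on the incipient infinite cluster of spread-out oriented
percolation on $\Z^d\times\Z_+$, $d>6$. The theorem is obtained in full,
including the tail exponent $1$ in its volume and resistance bounds and the
uniformity of its constants. The proof has two parts. The first deduces the
estimates for the walk, among them that the spectral dimension is $\frac43$,
from volume and resistance bounds by means of a truncated Green function.
The second proves these bounds by comparing the cluster with independent
percolation around a fixed path. The resistance estimate then reduces to a
single inequality of the form $\chi\le m+\frac12\chi$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Alexander and Orbach \cite{AO} predicted that random walk on a large critical
percolation cluster has spectral dimension $\frac43$. The natural setting for
the prediction is the incipient infinite cluster (IIC), on which Kesten
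\cite{Kes} proved subdiffusivity for $\Z^2$ and for trees. Barlow, J\'arai,
Kumagai and Slade \cite{BJKS} proved the conjecture for sufficiently
spread-out oriented percolation on $\Z^d\times\Z_+$ with $d>6$. They showed
that it follows once the ball of radius $R$ has volume of order $R^2$ and
resistance of order $R$, and they established both properties.

For unoriented percolation in high dimensions the conjecture was then proved
by Kozma and Nachmias \cite{KN}; see also \cite{HHH}, and \cite{BH,CCF} for
recent scaling limits. The short resistance argument of \cite{KN} does not
carry over to the oriented model. There, current can reach a distant level
along a path that goes both up and down, and the survival probability does
not control such paths. The obstacle is real: for the trace of oriented
branching random walk, the resistance is sublinear when $d\le6$
\cite{JN,JM}. To our knowledge, \cite{BJKS} has remained the only proof for
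oriented percolation.

In this paper we give a much shorter proof of the main result of \cite{BJKS},
its Theorem~1.7. No result proved in that paper is used. From the theory of
critical oriented percolation we take only the existence of the IIC and the
known bounds on the two-point function and the survival probability. All of
these hold for $d>4$, and all are inputs to \cite{BJKS} as well.

\subsection{Random walk on graphs and on random graphs}

Let $\Gamma$ be an infinite, connected, locally finite simple graph with a
root $0$. Write $|x|$ for the graph distance from $0$ to $x$, write $\mu_x$
for the degree of $x$, and let $\mu(A)=\sum_{x\in A}\mu_x$. For real $R\ge1$
put
\[
 B(R)=\{x:|x|<R\},\qquad V(R)=\mu(B(R)),\qquad \rho(R)=\Reff(0,B(R)^c),
\]
where $\Reff$ is effective resistance with unit resistors on the edges. Simple
random walk $(X_n)$ started at $x$ has law $P^x$ and heat kernel
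$p_n(x,y)=P^x(X_n=y)/\mu_y$. We study
\[
 T_R=\min\{n:|X_n|\ge R\},\quad Y_n=\max_{k\le n}|X_k|,\quad
 W_n=\{X_0,\dots,X_n\},\quad S_n=\mu(W_n).
\]
When $\Gamma=\Gamma(\omega)$ is random, with law $\bP$, we write $P^x_\omega$
and $p_n^\omega$, and we let $P^*$ be the joint law of the graph and the walk
started at $0$. The next definition and assumption come from \cite{BJKS}.

\begin{defn}
For $\lambda>1$, let $J(\lambda)$ be the set of $R\ge1$ with
$\lambda^{-1}R^2\le V(R)\le\lambda R^2$ and $\rho(R)\ge\lambda^{-1}R$.
\end{defn}

\begin{ass}\label{ass}
There are $q_0,c_1,c_2,c_3>0$ such that, for all $R\ge1$ and $\lambda>1$,

(1) $\bP(R\notin J(\lambda))\le c_1\lambda^{-q_0}$,

(2) $\bE[V(R)]\le c_2R^2$,

(3) $\bE[1/V(R)]\le c_3R^{-2}$.
\end{ass}

\begin{rem}
In \cite{BJKS} these bounds are required only for $R$ beyond some $R^*$. This
is the same assumption up to the values of the $c_i$, because for $R\le R^*$
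we have $1\le V(R)\le V(R^*)$ and $\rho(R)\ge1/\mu_0\ge1/V(R^*)$.
\end{rem}

The following three theorems contain \cite[Theorems~1.3--1.6]{BJKS}. The
constants $c,C,q,n^*,\alpha$ in them are positive and depend only on the
constants in the parts of Assumption~\ref{ass} that are assumed.

\begin{theorem}\label{t:tight}
Suppose Assumption~\ref{ass}(1) holds, and let $Z$ be any one of
\[
 \frac{E^0_\omega T_R}{R^3},\qquad \frac{T_R}{R^3},\qquad
 n^{2/3}p^\omega_{2n}(0,0),\qquad \frac{1+|X_n|}{n^{1/3}},\qquad
 \frac{Y_n}{n^{1/3}},\qquad \frac{S_n}{n^{2/3}}.
\]
Then $P^*(M^{-1}\le Z\le M)\ge1-CM^{-q}$ for all $M,R,n\ge1$.
\end{theorem}

\begin{theorem}\label{t:means}
Suppose Assumption~\ref{ass}(1)--(3) hold. Then for all $R,n\ge1$,
\[
 cR^3\le\bE E^0_\omega T_R\le CR^3,\qquad
 cn^{-2/3}\le\bE p^\omega_{2n}(0,0)\le Cn^{-2/3},
\]
and $\bE E^0_\omega|X_n|\ge cn^{1/3}$ for $n\ge n^*$.
\end{theorem}

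For an exponent $\alpha$, write $f(s)\approx s^\kappa$ if
$(\log s)^{-\alpha}s^\kappa\le f(s)\le(\log s)^\alpha s^\kappa$ for all
sufficiently large $s$.

\begin{theorem}\label{t:as}
Suppose Assumption~\ref{ass}(1) holds. There is an $\alpha$ such that, for
$\bP$-almost every $\omega$ and every vertex $x$ of $\Gamma(\omega)$:

(a) $p^\omega_{2n}(x,x)\approx n^{-2/3}$ and $E^x_\omega T_R\approx R^3$. Thus
the walk is recurrent, and its spectral dimension
$-2\lim_n\log p^\omega_{2n}(x,x)/\log n$ equals $\frac43$.

(b) $P^x_\omega$-almost surely, $T_R\approx R^3$, $Y_n\approx n^{1/3}$ and
$S_n\approx n^{2/3}$. If the degrees are bounded, then also
$\log|W_n|/\log n\to\frac23$.
\end{theorem}

\subsection{The IIC}\label{s:iic}

Fix an integer $L\ge1$. The model has vertex set $\Z^d\times\Z_+$, with a bond
directed from $(a,n)$ to $(b,n+1)$ whenever $\|a-b\|_\infty\le L$. Here and in
Sections~\ref{s:ver}--\ref{s:res}, $\bP$ is the law under which bonds are
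occupied independently with the critical probability $p_c(d,L)$. We denote the
origin by $0$ and the level $n$ of $x=(a,n)$ by $|x|$. We write $x\conn y$ if
an occupied oriented path, possibly of length zero, leads from $x$ to $y$. Let
$\cC=\{x:0\conn x\}$, let $N_n$ be the number of vertices of $\cC$ at level
$n$, and put
\[
 \tau(x,y)=\bP(x\conn y),\qquad \tau_n=\bE N_n,\qquad \theta_n=\bP(N_n>0).
\]

We use the following published results. For each $d>4$ there are $L_0(d)$ and
$K(d)$ such that, for $L\ge L_0$, the sequence $\tau_n$ has a positive finite
limit and
\begin{equation}\label{e:inputs}
 \tau_n\le1+KL^{-d},\qquad \max_{|x|=n}\tau(0,x)\le KL^{-d}n^{-d/2},\qquad
 \theta_n\le\frac5n\qquad(n\ge1).
\end{equation}
For the two-point function see \cite[Theorem~1.1]{HS03} and
\cite[(4.2)]{HS02}; for the survival probability see \cite[(1.11)]{HHSa} and
\cite{HHSb}. (The bounds are collected in this form in
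\cite[Sections~4.1.1 and~5.3]{BJKS}.) Moreover, by \cite{HHS02}, the limit
\begin{equation}\label{e:iic}
 \bP_\infty(E)=\lim_{k\to\infty}\tau_k^{-1}\bE[1_EN_k]
\end{equation}
exists for every event $E$ depending on finitely many bonds, and it extends to
a probability measure under which $\cC$ is infinite. The same measure is the
limit of $\bP(\,\cdot\mid N_k>0)$ \cite{HHS02,HHSa,HHSb}.

The IIC is $\cC$ under $\bP_\infty$, regarded as an unoriented graph rooted at
$0$ whose edges are the occupied bonds between its vertices. Its degrees are
bounded. The graph distance from $0$ to a vertex equals the level of that
vertex, so the two meanings of $|x|$ agree. Our main result is the following
form of \cite[Theorem~1.7]{BJKS}.

\begin{theorem}\label{t:main}
For each $d>6$ there is an $L_1(d)\ge L_0(d)$ such that, whenever $L\ge L_1$,
the IIC satisfies Assumption~\ref{ass}(1)--(3) with
\[
 q_0=1,\qquad c_1=810,\qquad c_2=80,\qquad c_3=10.
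\]
Hence Theorems~\ref{t:tight}--\ref{t:as} apply to it, with constants that
depend on neither $d$ nor $L$. In particular its spectral dimension is
$\frac43$, and $\log|W_n|/\log n\to\frac23$ almost surely.
\end{theorem}

Theorems~\ref{t:tight}--\ref{t:as} are proved in Section~\ref{s:rw}.
Section~\ref{s:ver} reduces Theorem~\ref{t:main} to a volume estimate and a
resistance estimate, which are proved in Sections~\ref{s:vol}
and~\ref{s:res}.

\subsection{The method and earlier work}

\emph{Resistance.} In \cite{BJKS} one bounds the mean size of a cutset at each
level. This requires a recursive construction of an ordered chain of
intersecting paths, followed by an inductive estimate of diagrams of every
order. We instead fix a backbone path, build a subgraph around it greedily,
and count the vertices that can be reached before $m$ cut bonds have been
crossed. One application of the BK inequality bounds the mean of this count in
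terms of itself, so no diagram with more than one loop appears.

The choice of a lowest intersection point in Lemma~\ref{l:greedy} is adapted
from \cite[Lemma~5.1]{BJKS}, and the series that forces $d>6$ is the one found
there. Counting cut bonds on a backbone is a familiar way to bound resistance.
It is used for the unoriented IIC in \cite{HHH} and proposed for branching
random walk in \cite[Section~1.4]{JM}. Bounding a mean cluster size in terms
of itself is in the spirit of Hammersley \cite{Ham}.

\emph{Volume.} The proof in \cite{BJKS} uses the convergence of all $r$-point
functions to those of super-Brownian motion, and a rate of convergence in
\eqref{e:iic} drawn from the lace expansion. We need neither. The lower bound
comes from $\bE_\infty[1/N_n]\le\theta_n$, which is a moment version of the
observation in \cite[Section~2]{KN} that a thin level is unlikely. The upper
bound comes from the fixed backbone, a substitute for the spine of a
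size-biased tree \cite{Kes,LPP}. We obtain the backbone by the standard device
of conditioning on the first occupied path in some order. The auxiliary
Propositions~3.1--3.3 of \cite{BJKS} contain information beyond the theorem,
such as the limit law of $V(R)/R^2$, and we do not recover it.

\emph{The walk.} The reduction to volume and resistance is due to \cite{BJKS},
building on \cite{BCK,BK}, and was generalised in \cite{KM}. Parts (a) and (d)
of Proposition~\ref{p:fixed} are as in those papers. The other parts use
standard Green function and second moment techniques; see \cite{AF,LP}. Their
advantage here is that one truncated Green function controls both the heat
kernel and the lower tail of the exit time.

\section{Random walk on a random graph}\label{s:rw}

\subsection{Estimates for a fixed graph}

Fix $\Gamma$, and define
\[
 G_n=\sum_{k=0}^{n-1}p_k(0,0),\qquad
 g_R(x,y)=\mu_y^{-1}E^x\#\{k<T_R:X_k=y\}.
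\]
We use three textbook facts \cite{AF,LP}: the sequence $p_{2n}(0,0)$ is
nonincreasing; $p_n$ and $g_R$ are symmetric; and for $y\in B(R)$,
\begin{equation}\label{e:green}
 g_R(x,y)\le g_R(y,y)=\Reff(y,B(R)^c)\le|y|+\lceil R\rceil\le3R.
\end{equation}

\begin{prop}\label{p:fixed}
For all real $r,R\ge1$ and all integers $n\ge1$:

(a) $E^0T_R\le3RV(R)$;

(b) $G_n\le r+2n/V(r)$ and $p_{2n}(0,0)\le r/n+4/V(r)$;

(c) $P^0(T_R\le n)\le G_n/\rho(R)$;

(d) $P^0(|X_n|<R)^2\le V(R)\,p_{2n}(0,0)$;

(e) $E^0[S_n^{-1};\,T_R>n]\le6R/n$.
\end{prop}

\begin{proof}
(a) Apply \eqref{e:green} to $E^0T_R=\sum_{y\in B(R)}g_R(0,y)\mu_y$.

(b) Let $h(y)=\sum_{k<n}p_k(0,y)$, so that $h(0)=G_n$ and
$\sum_yh(y)\mu_y=n$. Summation by parts gives
\[
 \sum_{\text{edges }\{x,y\}}(h(x)-h(y))^2
 =\sum_yh(y)\bigl(p_0(0,y)-p_n(0,y)\bigr)\mu_y\le G_n.
\]
Some $y\in B(r)$ has $h(y)\le n/V(r)$. By the Cauchy--Schwarz inequality along
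a geodesic from $0$ to $y$,
\[
 G_n-n/V(r)\le h(0)-h(y)\le(rG_n)^{1/2}\le\tfrac12(r+G_n).
\]
This is the first bound. The second follows from $np_{2n}(0,0)\le G_{2n}$.

(c) By the Markov property at time $n$ and \eqref{e:green},
\[
 \rho(R)=g_R(0,0)\le G_n+E^0[g_R(X_n,0);\,T_R>n]\le G_n+\rho(R)P^0(T_R>n).
\]

(d) Apply Cauchy--Schwarz to $\sum_{y\in B(R)}p_n(0,y)\mu_y$, and use
$\sum_yp_n(0,y)^2\mu_y=p_{2n}(0,0)$.

(e) Let $\ell(y)$ be the number of visits to $y$ before time $n\wedge T_R$,
and let $Q=\sum_y\ell(y)^2/\mu_y$. Applying the Markov property at the earlier
of two visits gives
\[
 E^0Q\le2\sum_{k<n}E^0[g_R(X_k,X_k);\,k<T_R]\le6Rn.
\]
If $T_R>n$, then $n^2=(\sum_y\ell(y))^2\le S_nQ$ by Cauchy--Schwarz.
\end{proof}

\subsection{Consequences for random graphs}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
It is enough to treat large $M$. Given $n\ge1$ and $\lambda\ge6$, set
\[
 a=n^{1/3},\qquad b=\lambda^3a,\qquad r=1\vee\lambda^{-2}a.
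\]
With $\bP$-probability at least $1-3c_1\lambda^{-q_0}$, all of $a,b,r$ lie in
$J(\lambda)$. Fix such a graph and apply Proposition~\ref{p:fixed}. Part (b),
at radius $a$, gives $G_n\le3\lambda a$ and
$p_{2n}(0,0)\le5\lambda a^{-2}$. Part (c) then gives
$P^0(T_b\le n)\le3/\lambda\le\frac12$, and so by (d),
\[
 p_{2n}(0,0)\ge\frac1{4V(b)}\ge\frac1{4\lambda^7a^2}.
\]
The event $1+|X_n|<\lambda^{-2}a$ is empty unless $r=\lambda^{-2}a$, in which
case (d) bounds its probability by
$(\lambda r^2\cdot5\lambda a^{-2})^{1/2}\le3/\lambda$. By (e),
\[
 P^0(S_n<\lambda^{-4}a^2,\ T_b>n)\le\lambda^{-4}a^2\cdot6b/n=6/\lambda.
\]
Finally, $T_b>n$ implies $1\le Y_n<b$ and $S_n\le V(b)$. Therefore, with
$P^0$-probability at least $1-12/\lambda$,
\[
 \lambda^{-2}a\le1+|X_n|\le2Y_n\le2\lambda^3a,\qquad
 \lambda^{-4}a^2\le S_n\le\lambda^7a^2.
\]
Taking $M=4\lambda^7$ proves the theorem for the last four choices of $Z$.

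For $T_R$ we use $\{T_R\le n\}=\{Y_n\ge R\}$. If $T_R>MR^3$, then
$Y_n<(2n/M)^{1/3}$ for $n=\lfloor MR^3\rfloor$. If $T_R<R^3/M$, then
$n=\lfloor R^3/M\rfloor$ is at least $1$ and $Y_n\ge(Mn)^{1/3}$. Both events
have just been estimated.

For $E^0_\omega T_R$, part (a) gives the upper bound $3\lambda R^3$ when
$R\in J(\lambda)$. In the other direction, Markov's inequality for the walk
gives $\bP(E^0_\omega T_R<R^3/M)\le2P^*(T_R<2R^3/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:means}]
For the upper bounds, take expectations in Proposition~\ref{p:fixed}(a),(b),
with $r=n^{1/3}$. For the lower bounds, fix $M$ with $CM^{-q}\le\frac12$ in
Theorem~\ref{t:tight}. Each $Z$ then has mean at least $1/(2M)$. In particular
$\bE E^0_\omega|X_n|\ge n^{1/3}/(4M)$ once $n\ge(4M)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:as}]
Apply Theorem~\ref{t:tight} with $n=R=2^k$ and $M=k^{2/q}$, and use the
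Borel--Cantelli lemma. Each of $p_{2n}(0,0)$, $E^0T_R$, $T_R$, $Y_n$ and $S_n$
is monotone in its index, so the resulting bounds extend from powers of $2$ to
all large $n$ and $R$. By Fubini's theorem, for almost every $\omega$ the five
relations $\approx$ therefore hold for $x=0$ with exponent $2/q$, up to
constant factors.

Fix such an $\omega$, a vertex $x$, and a geodesic from $0$ to $x$, of length
$j$. The walk has positive probability of following this geodesic, in either
direction. Hence, for some $\eta>0$ and all $n\ge1$ and $R>j$,
\[
 p_{2n+2j}(x,x)\ge\eta\,p_{2n}(0,0),\qquad E^xT_R\ge\eta\,E^0T_R,
\]
and the same holds with $0$ and $x$ exchanged. Also, given that the walk from
$0$ begins with the geodesic, $X'_n=X_{j+n}$ has law $P^x$. For this walk
$T'_R=T_R-j$ when $R>j$, $Y'_n=Y_{j+n}$, and $S_{j+n}-S'_n$ is bounded. So all
five relations pass from $0$ to $x$, again up to constant factors, and
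$\alpha=1+2/q$ absorbs these factors.

Recurrence follows from $\sum_np_{2n}(x,x)=\infty$, and the statement about
$W_n$ from $|W_n|\le S_n\le|W_n|\sup_y\mu_y$.
\end{proof}

\section{Verification of Assumption~\ref{ass} for the IIC}\label{s:ver}

\subsection{Two propositions}

Let $d\ge7$. Choose $L_1\ge L_0$ with $KL_1^{-d}\le10^{-3}$, and assume from
now on that $L\ge L_1$. By \eqref{e:inputs} and translation invariance,
\begin{equation}\label{e:bounds}
 \tau_n\le2\quad(n\ge0),\qquad
 \tau(x,y)\le10^{-3}(|y|-|x|)^{-7/2}\quad(|y|>|x|).
\end{equation}

\begin{prop}\label{p:vol}
For every integer $R\ge1$,
\[
 \bE_\infty[V(R)]\le20R^2,\qquad \bE_\infty[1/V(R)]\le10R^{-2}.
\]
\end{prop}

\begin{prop}\label{p:res}
For every integer $R\ge1$ and every real $u>0$,
\[
 \bP_\infty(\rho(R)<u)\le720\,u/R.
\]
\end{prop}

\subsection{Proof of Theorem~\ref{t:main}}

For real $R\ge1$ we have $B(R)=B(\lceil R\rceil)$ and
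$R\le\lceil R\rceil\le2R$. Proposition~\ref{p:vol} therefore gives parts (2)
and (3) of Assumption~\ref{ass}, with $c_2=80$ and $c_3=10$. By Markov's
inequality, and Proposition~\ref{p:res} with $u=R/\lambda$,
\[
 \bP_\infty(R\notin J(\lambda))\le(80+10+720)/\lambda.
\]
This is part (1). \qed

\section{IIC volume estimates: Proof of Proposition~\ref{p:vol}}\label{s:vol}

\subsection{Comparison with independent percolation}

From here on, paths are oriented unless we say otherwise, and $R$ is a positive
integer. Let $\cB_R$ be the finite set of bonds, occupied or not, that lie on
paths from $0$ to level $R$. Both $V(R)$ and $\rho(R)$ are functions of the
configuration on $\cB_R$, where we put $\rho(R)=\infty$ if $N_R=0$. The first
is increasing, and the second is decreasing by Rayleigh's monotonicity law.

For a path $\gamma=(\gamma_0,\dots,\gamma_R)$ from $0$ to level $R$, let
$\bP^\gamma$ be $\bP$ conditioned on $\gamma$ being occupied. This is again a
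product measure.

\begin{lemma}\label{l:comp}
Let $F\ge0$ be a function of the configuration on $\cB_R$. Then
\begin{equation}\label{e:bias}
 \bE_\infty F\le\bE[FN_R].
\end{equation}
If $F$ is increasing, then
\begin{equation}\label{e:spine}
 \bE_\infty F\le2\max_\gamma\bE^\gamma F.
\end{equation}
\end{lemma}

\begin{proof}
Given the configuration on $\cB_R$, the mean of $N_k$ for $k>R$ is at most
$N_R\tau_{k-R}$. Since $\tau_{k-R}/\tau_k\to1$, \eqref{e:bias} follows from
\eqref{e:iic}.

For each $y$ at level $R$, put the paths from $0$ to $y$ in some order. Let
$I_\gamma$ be the event that $\gamma$ is the first occupied path from $0$ to
its endpoint, so that $N_R=\sum_\gamma1_{I_\gamma}$. Under $\bP^\gamma$, the
event $I_\gamma$ says only that no earlier path is occupied, and this is a
decreasing event. Harris' inequality \cite{Gri}, by which increasing and
decreasing functions are negatively correlated under a product measure, gives
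$\bE[F1_{I_\gamma}]\le\bP(I_\gamma)\,\bE^\gamma F$. Now sum over $\gamma$, and
use $\sum_\gamma\bP(I_\gamma)=\tau_R\le2$.
\end{proof}

\subsection{The two volume bounds}

\begin{proof}[Proof of Proposition~\ref{p:vol}]
The volume $V(R)$ is at most twice the number of occupied bonds directed out
of vertices of $B(R)$. Under $\bP^\gamma$, each such bond either belongs to
$\gamma$, or is the last bond of an occupied path that starts at some
$\gamma_i$ and uses no bond of $\gamma$. Hence
\[
 \bE^\gamma V(R)\le2\Bigl(R+\sum_{0\le i\le n<R}\tau_{n-i}\tau_1\Bigr)\le10R^2,
\]
and \eqref{e:spine} gives the first bound.

Applying \eqref{e:bias} at level $n$ to $F=1_{\{N_n>0\}}/N_n$ gives
$\bE_\infty[1/N_n]\le\theta_n\le5/n$. Every vertex of $\cC$ at levels
$1,\dots,R$ is entered by an occupied bond from $B(R)$, so
$V(R)\ge\sum_{n=1}^RN_n$. By Cauchy--Schwarz,
\[
 \bE_\infty\frac1{V(R)}
 \le\Bigl(\sum_{n=1}^Rn\Bigr)^{-2}\sum_{n=1}^Rn^2\,\bE_\infty\frac1{N_n}
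 \le5\Bigl(\sum_{n=1}^Rn\Bigr)^{-1}\le\frac{10}{R^2}.\qedhere
\]
\end{proof}

\section{IIC resistance estimates: Proof of Proposition~\ref{p:res}}
\label{s:res}

The event $\{\rho(R)<u\}$ is increasing, so by \eqref{e:spine} we may fix
$\gamma$ and work under $\bP^\gamma$. We discard all bonds outside $\cB_R$ and
all vertices not incident to $\cB_R$. A bond of $\gamma$ is a \emph{cut bond}
if every path in $\cC$ from $0$ to level $R$, oriented or not, uses it. Let $D$
be the number of cut bonds. A unit current from $0$ to level $R$ passes in full
through each cut bond, and also through the set of $\mu_0$ bonds at the origin.
Since $\rho(R)$ is the energy of this current,
\begin{equation}\label{e:NW}
 \rho(R)\ge D\qquad\text{and}\qquad\rho(R)\ge1/\mu_0.
\end{equation}
The second bound is needed only for $u<1$.

Let $H_0$ be the graph formed by the occupied bonds at the origin; it has
$1+\mu_0$ vertices. Call a bond \emph{free} if it is not in $\gamma$ and is not
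incident to $0$, and call a path free if all its bonds are free. We condition
on $H_0$, and write $\bP'$ and $\bE'$ for the resulting law and expectation.
Under $\bP'$ the free bonds are occupied independently with probability $p_c$.
So the probability of an occupied free path from $x$ to $y$ is at most
$\tau(x,y)$, and that of one from $x$ to level $R$ is at most
$\theta_{R-|x|}$. We use the BK inequality \cite{BKineq,Gri}: for increasing
events, $\bP'(E\circ E')\le\bP'(E)\bP'(E')$, where $E\circ E'$ is the event
that $E$ and $E'$ are guaranteed by disjoint sets of occupied free bonds.

\subsection{Skeletons}

The \emph{height} of a graph is the largest level of its vertices.

\begin{defn}
Let $H$ be a subgraph of $\cC$ of height $t<R$ which contains $\gamma$ up to
level $t$. We allow two ways of enlarging $H$.
\begin{itemize}
\item A \emph{step} adds the bond $(\gamma_t,\gamma_{t+1})$.
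\item A \emph{bypass} requires occupied free paths $\pi$ and $\pi'$ with a
common endpoint $v$, where $\pi$ starts at a vertex $z$ of $H$, $\pi'$ starts
at some $\gamma_j$ with $j>t$, and no two of $H,\pi,\pi'$ share a bond. (The
path $\pi'$ may have length zero.) It adds $\pi$, $\pi'$, and $\gamma$ up to
level $|v|$.
\end{itemize}
Each operation increases the height, and the new graph contains $\gamma$ up to
its height. For real $m\ge0$, an \emph{$m$-skeleton} is a graph that can be
built from $H_0$ by at most $m$ steps and any number of bypasses, in any order.
\end{defn}

\begin{lemma}\label{l:greedy}
There is a $D$-skeleton $H$ and an occupied free path, possibly of length zero,
that leads from a vertex of $H$ to level $R$ and has no bond in $H$.
\end{lemma}

\begin{proof}
Start with $H=H_0$. Given $H$, of height $t$, let $A$ be the set of vertices
reached by occupied free paths from $H$, and let $A'$ be the set reached by
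such paths from $\{\gamma_j:j>t\}$. Paths of length zero are allowed. Then
$\cC=A\cup A'$, as one sees by cutting an occupied path from $0$ after its last
non-free bond. We use the first of the following cases that applies.

(i) \emph{$A$ meets level $R$.} Take an occupied free path from $H$ to level
$R$, keep the part after its last visit to $H$, and stop. This case always
applies when $t=R$.

(ii) \emph{$A$ meets $A'$.} Let $v$ be a lowest vertex of $A\cap A'$, and let
$\pi$ and $\pi'$ be paths showing that $v\in A$ and $v\in A'$. They meet only
at $v$. Shorten $\pi$ so that it starts at its last visit to $H$. Since $\pi'$
lies above level $t$, the two paths define a bypass, and we perform it.

(iii) \emph{Otherwise}, $A$ and $A'$ partition $\cC$, with $0\in A$ and with
all vertices of $\cC$ at level $R$ in $A'$. An occupied free bond that starts
in one of the two sets ends in the same set. Every bond of $H_0\cup\gamma$
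other than $e=(\gamma_t,\gamma_{t+1})$ also has both ends in the same set. Thus
$e$ is the only edge between $A$ and $A'$, and it is a cut bond. We perform a
step.

The height increases at each stage, so the procedure stops. Its steps use
distinct cut bonds, so there are at most $D$ of them.
\end{proof}

\subsection{A one-loop estimate}

Fix $m\ge0$, and let $\cS$ be the set of vertices that belong to at least one
$m$-skeleton. The event $\{z\in\cS\}$ is increasing, and it is guaranteed by
the free bonds of any $m$-skeleton containing $z$.

\begin{lemma}\label{l:size}
$\bE'|\cS|\le2(m+1+\mu_0)$.
\end{lemma}

\begin{proof}
Let $E(z,x)$ be the event that, for some $j>|z|$ and some vertex $v$, there are
bond-disjoint occupied free paths $\pi$ from $z$ to $v$ and $\pi'$ from
$\gamma_j$ to $v$, with
\[
 |z|<|x|\le|v|\qquad\text{and}\qquad x\in\pi\cup\pi'\cup\gamma.
\]
Suppose that $x$ is a new vertex added by a bypass from $z$, in the
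construction of some $m$-skeleton. Then $\{z\in\cS\}\circ E(z,x)$ occurs,
because the paths of the bypass share no bond with the skeleton built before
it.

Now consider the vertices of $\cS$ that are never added in this way. They lie
in $H_0\cup\gamma$, so they all belong to any one $m$-skeleton of maximal
height. In the construction of that skeleton, each of them is in $H_0$ or is
added by a step. There are therefore at most $m+1+\mu_0$ of them. By the BK
inequality,
\begin{equation}\label{e:self}
 \bE'|\cS|\le m+1+\mu_0+\sum_z\bP'(z\in\cS)\sum_x\bP'(E(z,x)).
\end{equation}
Since $|\cS|$ is bounded, it suffices to show that the inner sum is at most
$\frac12$ for every $z$.

Fix $\ell=|v|-|z|\ge1$, and put $a_\ell=10^{-3}(\ell/2)^{-7/2}$. There are at
most $\ell$ choices for $j$ and at most $\ell$ choices for the level $s$ of
$x$. Fix these too. By \eqref{e:bounds},
\[
 \tau(z,v)\le a_\ell,\qquad \sum_{|x|=s}\tau(z,x)\tau(x,v)\le2a_\ell.
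\]
For the second inequality, bound the factor that spans at least $\ell/2$ levels
by $a_\ell$, and sum the other factor. Now apply the BK inequality, and sum over
$x$ and $v$ at their given levels. The three possible positions of $x$
contribute at most
\begin{align*}
 x\in\pi:&\qquad\sum_{x,v}\tau(z,x)\,\tau(x,v)\,\tau(\gamma_j,v)\le4a_\ell,\\
 x\in\pi':&\qquad\sum_{x,v}\tau(z,v)\,\tau(\gamma_j,x)\,\tau(x,v)\le4a_\ell,\\
 x=\gamma_s:&\qquad\sum_v\tau(z,v)\,\tau(\gamma_j,v)\le2a_\ell.
\end{align*}
Consequently
\begin{equation}\label{e:loop}
 \sum_x\bP'(E(z,x))\le10\sum_{\ell\ge1}\ell^2a_\ell
 =\frac{2^{7/2}}{100}\sum_{\ell\ge1}\ell^{-3/2}
 \le\frac{12\cdot3}{100}<\frac12,
\end{equation}
as required.
\end{proof}

\begin{rem}
For general $d$, the series in \eqref{e:loop} is $\sum_\ell\ell^{2-d/2}$. Its
convergence is the only use of the hypothesis $d>6$.
\end{rem}

\subsection{Conclusion}

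\begin{proof}[Proof of Proposition~\ref{p:res}]
Take $m=u$, and suppose that $D\le u$. The graph $H$ of Lemma~\ref{l:greedy} is
then an $m$-skeleton. Let $z$ be the starting point of the path in that lemma.
If $|z|\ge R/2$, then $|\cS|\ge R/2$, because $H$ contains $\gamma$ up to level
$|z|$. If $|z|<R/2$, we use the fact that $\{z\in\cS\}$ occurs disjointly from
a free connection from $z$ to level $R$. The latter has probability at most
$\theta_{R-|z|}\le10/R$. By Markov's inequality, the BK inequality and
Lemma~\ref{l:size},
\[
 \bP'(D\le u)\le\frac2R\,\bE'|\cS|+\frac{10}R\sum_z\bP'(z\in\cS)
 \le\frac{24}R\,(u+1+\mu_0).
\]
By \eqref{e:NW}, $\rho(R)<u$ implies both $D\le u$ and $u\mu_0>1$. Averaging
over $H_0$ gives
\[
 \bP^\gamma(\rho(R)<u)\le\frac{24}R\,\bE^\gamma[u+1+\mu_0;\ u\mu_0>1]
 \le\frac{24u}R\,\bE^\gamma[1+\mu_0+\mu_0^2].
\]
Under $\bP^\gamma$, the variable $\mu_0-1$ is binomial with mean at most
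$\tau_1\le2$. Thus $\bE^\gamma\mu_0\le3$ and $\bE^\gamma\mu_0^2\le11$, and the
right-hand side is at most $360u/R$. This holds for every $\gamma$, so
\eqref{e:spine} completes the proof.
\end{proof}

\end{document}
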